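# Rainbow's Gravity and the Black Hole Global Casimir Effect with the Complete Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The remnant Casimir tension of a small black hole, $m^3/128\pi$ for a scalar field of mass $m$, has so far been obtained from the bound levels alone. In that approximation it is unchanged by Rainbow's Gravity, and it was conjectured to be universal. Here we compute it from the complete spectrum, including scattering states and modes that reach the horizon. We treat nonextremal Reissner–Nordström black holes and arbitrary even analytic rainbow functions, at zero and finite temperature. For a black hole of mass $M$ and area $A$ in general relativity, the vacuum energy of order $M^2$ is $m^3M^2/16+m^3A/24\pi^2$. Thus the continuum cancels half of the known result, and the horizon supplies a new and larger term. The Schwarzschild tension is $m^3/256\pi+m^3/24\pi^2$. It does receive rainbow corrections, which we give in closed form, and no nontrivial rainbow functions in our class preserve it for all masses and temperatures. Its leading thermal correction is $-mT^2/24$ instead of exponentially small, and it vanishes at high temperature.

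## I. Introduction

Without a complete theory of quantum gravity, it is useful to know which semiclassical predictions survive a deformation of spacetime at the Planck scale. Rainbow's Gravity (RG) [1] is a simple setting for this question. It starts from the dispersion relation

$$\omega^2f^2(\omega)-p^2g^2(\omega)=m^2,\qquad f(0)=g(0)=1,\tag{1}$$

and assigns a different metric to each frequency. The Casimir effect [2] involves modes of many frequencies, so it is a natural probe of such a deformation.

Muniz, Tahim, Cunha and Vieira [3] summed the hydrogen-like levels of a massive scalar around a Schwarzschild black hole with the Riemann zeta function. They found the energy $m^3M^2/8$, and hence a horizon tension $m^3/128\pi$ that persists as $M\to0$. Alencar, Costa Filho, Cunha and Muniz [4] repeated the calculation for $f=1$, $g^2=1-\xi\omega^2$. They obtained the same tension for $\xi m^2<1$ and suggested that it is universal. The method was recently applied to bumblebee gravity, where the tension is rescaled by a constant [5]. The hydrogen-like limit of the individual resonances has also been established rigorously [6].

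These Casimir calculations omit the scattering states and the absorption by the horizon, and there are reasons to expect both to matter. In a Coulomb gas the continuum compensates part of the divergent sum over levels [7]. The low-frequency absorption of a black hole is proportional to its area [8], which is the order at which the tension is read off.

In this paper we include all modes. We use the Jost function representation of the vacuum energy [9], which has been applied to black holes in Refs. [10, 11]. The local vacuum polarization of a light field at the horizon was studied in Ref. [12]. What is new here, to our knowledge, is the evaluation of the entire partial-wave sum to order $M^2$, with errors controlled uniformly in the angular momentum, and the tension that follows from it.

Section II treats zero temperature, Section III treats finite temperature, and Section IV contains our conclusions. We set $G=\hbar=c=k_B=1$.

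## II. Complete Global Casimir Effect at Zero Temperature

We consider a real, neutral, minimally coupled scalar in the metric

$$ds^2=\frac{\Delta}{r^2f^2}dt^2-\frac1{g^2}\Big(\frac{r^2}{\Delta}dr^2+r^2d\Omega^2\Big),\qquad \Delta=(r-r_+)(r-r_-).\tag{2}$$

Here $r_\pm=M\pm b$, $b=\sqrt{M^2-Q^2}$, and $A=4\pi r_+^2$. The ratio $|Q|/M<1$ is fixed as $M\to0$. The rainbow functions enter the field equation only through $\omega\to\omega f/g$ and $m\to m/g$. We therefore set $f=g=1$ and restore them later.

At imaginary frequency $\omega=i\nu$, $\nu\ge0$, the radial equation is

$$\frac{d}{dr}\Big(\Delta\frac{dR}{dr}\Big)=\Big[l(l+1)+m^2r^2+\frac{\nu^2r^4}{\Delta}\Big]R.\tag{3}$$

Put $r=M+b\cosh x$ and $u=\sqrt{\sinh x}\,R$, and define

$$\lambda=l+\tfrac12,\quad \kappa=\sqrt{\nu^2+m^2},\quad \epsilon=\frac{\kappa b}{2},\quad \eta=\frac{M(2\nu^2+m^2)}{\kappa},\quad \sigma_\pm=\frac{\nu r_\pm^2}{2b},\quad z=\epsilon e^x .$$

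Then Eq. (3) becomes, exactly,

$$u''=\big[a^2+V_P(x)+V_f(x)+V_f(-x)\big]u,\qquad x>0,\tag{4}$$

where

$$V_P=\frac{\sigma_+^2-\frac1{16}}{\sinh^2(x/2)}-\frac{\sigma_-^2-\frac1{16}}{\cosh^2(x/2)},\qquad V_f(x)=z^2+2\eta z,$$

$$a^2=\lambda^2+C,\qquad C=\kappa^2\big(M^2+\tfrac12b^2\big)+\nu^2(6M^2-Q^2).$$

The Jost function $\mathcal F_l$ is defined by the solution with

$$u\simeq(x/2)^{1/2+2\sigma_+}\quad(x\to0),\qquad u\simeq\mathcal F_l\,(2z)^{\eta-1/2}e^{z}\quad(x\to\infty).$$

It is the determinant of the radial operator, so it accounts for the whole spectrum. The vacuum energy is [9]

$$E=\frac1{2\pi}\int_0^\infty D(\nu)\,d\nu,\qquad D=\mathcal S[\ln\mathcal F_l].\tag{5}$$

Here $\mathcal S[c_l]$ is the finite part of $\sum_{l<N}(2l+1)c_l$, that is, the constant term of its large-$N$ expansion in powers of $N$ and $\ln N$. In particular

$$\mathcal S[1]=\mathcal S[\lambda]=\mathcal S[1/\lambda]=0,\tag{6}$$

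so $l$-independent factors in $\mathcal F_l$ drop out. We compare this prescription with the covariant one below.

We now expand $D$ for $M\to0$, with $m>0$ fixed and $\nu$ in a bounded interval. The symbol $\mathcal P$ denotes any term $M^2(c_1\nu^2+c_2m^2)$ whose coefficients depend only on $Q/M$. The quantities $\epsilon^2$, $\epsilon\eta$, $\sigma_\pm^2$ and $C$ are all of this form. Such terms will not affect the result.

*Separation of scales.* Let $u_f$ solve Eq. (4) with only $a^2+V_f(x)$ retained:

$$u_f=e^{ax-z}\,{}_1F_1\big(a+\tfrac12+\eta;2a+1;2z\big),\qquad \mathcal F^f_l=\frac{(2\epsilon)^{-a}\,\Gamma(2a+1)}{\Gamma(a+\frac12+\eta)}.\tag{7}$$

Here $\mathcal F^f_l$ is the coefficient of $(2z)^{\eta-1/2}e^z$ at infinity. Let $u_n$ be the solution, with the same horizon condition as $u$, for the potential $a^2+V_n$, where

$$V_n=V_P+W,\qquad W=V_f(-x)+V_f(x)\,\theta(1-x).$$

Then $u_n=u$ for $x\le1$, and $u_n\simeq\mathcal F^n_le^{ax}$ at infinity. Define

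$$p_n=\frac{u_n'}{u_n}-a,\quad p_f=\frac{u_f'}{u_f}-a,\quad v=u_nu_fe^{-ax},\quad \gamma(x)=u(x)v(x)\int_x^\infty\frac{dy}{u(y)v(y)} .$$

For $x>1$, differentiation gives

$$(u'v-uv')'=-2p_np_f\,uv,\qquad \big(\ln(u/v)\big)'\big|_{x=1}=-p_f(1).\tag{8}$$

Integrating twice, we obtain the identity

$$\ln\mathcal F_l=\ln\mathcal F^f_l+\ln\mathcal F^n_l-\int_{-\infty}^1p_f\,dx-p_f(1)\gamma(1)-2\int_1^\infty p_np_f\gamma\,dx.\tag{9}$$

We apply $\mathcal S$ to each term.

*The far factor.* Eq. (6) gives $\mathcal S[a]=O(M^4)$, so $(2\epsilon)^{-a}$ is negligible. Stirling's series is uniform for small $\eta$ and $C$, so the Gamma functions may be expanded under $\mathcal S$. The only second-order term not of type $\mathcal P$ is $-\frac12\eta^2\mathcal S[\psi'(l+1)]$. Since $\psi'(l+1)=\sum_{n>l}n^{-2}$,

$$\sum_{l<N}(2l+1)\psi'(l+1)=N+N^2\psi'(N+1)=2N-\tfrac12+O(1/N).$$

Therefore

$$\mathcal S[\ln\mathcal F_l^f]=\text{const}+\text{const}\cdot\eta+\tfrac14\eta^2+\mathcal P+O(M^3).\tag{10}$$

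*The near factor.* For $W=0$ the potential is of Pöschl–Teller type, with Jost function

$$\mathcal F^P_l=\frac{4^{-a}\,\Gamma(1+2\sigma_+)\Gamma(2a)}{\Gamma(a+\frac12+\sigma_++\sigma_-)\,\Gamma(a+\frac12+\sigma_+-\sigma_-)}.$$

By Stirling's series again, $\mathcal S[\ln\mathcal F_l^P]$ is analytic in $\sigma_\pm$ and $C$. Since $W=O(M^2e^{-x})$,

$$\ln\frac{\mathcal F^n_l}{\mathcal F^P_l}=\int_0^\infty W(x)\,G_P(x,x)\,dx+O(M^4\lambda^{-3}),$$

where $G_P$ is the Pöschl–Teller Green function. The potential $V_P$ differs from $(4\sigma_+^2-\frac14)/x^2$ by a bounded function. The resolvent identity then gives $G_P(x,x)=xI_{2\sigma_+}(ax)K_{2\sigma_+}(ax)+O(\lambda^{-3})$, and so

$$\int_0^\infty WG_P\,dx=\frac1{2a}\int_0^\infty W\,dx-\frac{\sigma_+W(0)}{a^2}+O(M^2\lambda^{-5/2}).$$

The two explicit terms have finite parts $O(M^3)$. The remainder is summable against $2l+1$. It is linear in $\epsilon^2$ and $\epsilon\eta$, with coefficients that converge for each $l$ as $M\to0$. Dominated convergence yields

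$$\mathcal S[\ln\mathcal F_l^n]=\text{const}+\text{const}\cdot\sigma_++\mathcal P+o(M^2).\tag{11}$$

*The overlap.* The last three terms of Eq. (9) require the following estimates, whose constants are independent of $l$:

$$p_n=-\frac{e^{-2x}}{2(\lambda-1)}+\Big(4\sigma_+\delta_{l0}+\frac{w}{2\lambda}\Big)e^{-x}+O\Big(\frac{e^{-3x}+M^2e^{-2x}}{\lambda}+\frac{M^2xe^{-x}}{\lambda^2}\Big),\tag{12}$$

$$p_f=\frac{z^2}{2(a+1)}+\frac{2\eta z}{2a+1}+O\Big(\frac{(z^2+Mz)^2}{\lambda^3}\Big)\qquad(z\le1),\tag{13}$$

$$2\lambda\gamma=1+O\Big(\frac{e^{-x}+z^{1/2}}{\lambda}\Big)\qquad(z\le1),\tag{14}$$

$$p_f\gamma=\frac12\Big(1-\frac{\lambda}{\sqrt{\lambda^2+z^2}}\Big)\Big[1+O\Big(\frac1\lambda+\frac Mz\Big)\Big].\tag{15}$$

Here $w=4\sigma_+^2-4\sigma_-^2+2\epsilon\eta=O(M^2)$. We assume $x\ge1$, except in Eq. (13).

To derive them, note that $p_n$ and $p_f$ obey $p'+2ap+p^2=V$ with $V=V_n$ and $V=V_f$, respectively. Equivalently,

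$$p(x)=p(x_0)e^{-2a(x-x_0)}+\int_{x_0}^xe^{-2a(x-y)}\big(V-p^2\big)\,dy .$$

Iteration from $x_0=-\infty$ gives Eq. (13). For $p_n$ we take $x_0=1$, where $p_n=O(1/\lambda)$, and use $V_n=-e^{-2x}+we^{-x}+O(e^{-4x}+M^2e^{-2x})$. If $l\ge1$, then $2a\ge3$ and the initial value contributes only to the error. This gives Eq. (12) for $l\ge1$.

For $l=0$ the initial value matters. The function $Y=\sinh x\,R'/R$ tends to $2\sigma_+$ at the horizon and satisfies $Y'=(4\sigma_+^2-Y^2)/\sinh x+O(M^2)$ on $(0,1]$. Hence $Y(1)=2\sigma_++O(M^2)$. The function $\frac12(\coth x-1)+2\sigma_+/\sinh x$ thus equals $p_n$ at $x=1$ up to $O(M^2)$, and it solves the equation for $p_n$ up to $O(M^2e^{-x})$. This gives Eq. (12) for $l=0$.

Next, $u'/u>0$ because the bracket in Eq. (3) is positive. Comparison with $\sqrt{\sinh x}\,P_l(\cosh x)$ and $I_a(z)$ gives $v'/v\ge c(\lambda+z)$ for some $c>0$. Eq. (8) then gives $u'/u-v'/v=O(M/\lambda)$. Eq. (14) follows on inserting these bounds in

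$$2\lambda\gamma(x)-1=-\int_x^\infty\big[(\ln uv)'(y)-2\lambda\big]\frac{u(x)v(x)}{u(y)v(y)}\,dy .$$

Finally, Eq. (15) is the leading WKB approximation, which is uniform because there is no turning point.

By Eqs. (13) and (14), the two terms of Eq. (9) attached to $x=1$ are linear in $\epsilon^2$ and $\epsilon\eta$, up to $O(M^4\lambda^{-3})$. Their coefficients are rational functions of $\lambda$ plus $O(\lambda^{-3})$ remainders that converge as $M\to0$. They therefore contribute $\mathcal P+o(M^2)$.

Now consider the last integral in Eq. (9). By Eq. (15), the $w$ term and the errors proportional to $M^2$ in Eq. (12) contribute

$$-\frac{w\epsilon}{2\lambda^2}+O\big(M^3|\ln M|\,\lambda^{-5/2}\big).$$

The finite part of this is $o(M^2)$, so we remove those terms from $p_n$. In the range $1\ll x\ll\ln(1/\epsilon)$ the remaining integrand is close to $\epsilon^2B_l$, where

$$B_l=-\frac1{8\lambda(\lambda^2-1)} .$$

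This gives an $M^2\ln M$ term in every partial wave. These terms cancel in the sum, because

$$\sum_{l\ge0}(2l+1)B_l=-\frac18\sum_{l\ge0}\Big(\frac1{l-\frac12}-\frac1{l+\frac32}\Big)=0 .$$

We may therefore subtract $\epsilon^2B_l\,\theta(1-z)$ from the integrand. Eqs. (12)–(15) give

$$\big|\epsilon^{-2}p_np_f\gamma-B_l\theta(1-z)\big|\le\frac{\text{const}}{\lambda^3}\begin{cases}e^{-x/2},& z<\sqrt\epsilon,\\ z^{1/2},&\sqrt\epsilon<z<1,\\ \min(1,\lambda/z),& z>1.\end{cases}$$

Dominated convergence now applies jointly to the integral and the sum over $l$. For $z<\sqrt\epsilon$ we take the limit at fixed $x$. By Eq. (13) the result is of type $\mathcal P$. For $z>\sqrt\epsilon$ we take it at fixed $z$, where $u$ and $v$ become proportional to $I_\lambda(z)$. The first term of Eq. (12) gives a number times $\epsilon^2$, again of type $\mathcal P$.

Only the $\delta_{l0}$ term is left. For it $p_f=z\coth z-1$ and $\gamma=e^{-z}\sinh z/z$. Using $z\cosh z-\sinh z=\frac14z^3\int_{-1}^1(1-s^2)e^{zs}ds$, we find its contribution to be

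$$-8\sigma_+\epsilon\int_0^\infty\frac{(z\cosh z-\sinh z)e^{-z}}{z^3}\,dz=-4\sigma_+\epsilon=-r_+^2\,\nu\kappa.\tag{16}$$

Collecting Eqs. (10), (11) and (16), we arrive at $D=D_0+MD_1+D_2+o(M^2)$, where $D_0$ and $D_1$ are independent of $M$ and

$$D_2=\frac{M^2(2\nu^2+m^2)^2}{4(\nu^2+m^2)}-\frac{A}{4\pi}\,\nu\sqrt{\nu^2+m^2}+M^2(c_1\nu^2+c_2m^2).\tag{17}$$

Only $D_2$ scales like the area. We define the remnant tension as the $M$-independent term in the derivative of the energy with respect to the area. For the sum over levels, which has no terms of lower order, this is the definition of Refs. [3, 4].

*Rainbow functions.* We assume that $f$ and $g$ are even, real for real $\omega$, and holomorphic without zeros on a disc $|\omega|\le\Lambda$. We also assume that $\varphi(\omega)=\omega f(\omega)$ is one-to-one there, and that $m<m_*=\min_{|\omega|=\Lambda}|\varphi|$. Every even real-analytic pair satisfies these conditions for some $\Lambda$ and small enough $m$. For the functions of Ref. [4] they cover the whole range $\xi m^2<1$. The threshold $\omega_0$ is defined by $\varphi(\omega_0)=m$, and we write $g_0=g(\omega_0)$ and $\varphi_0'=\varphi'(\omega_0)$.

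With $\omega=i\nu$, Eq. (17) becomes

$$D_2=\frac1{g^2}\left[\frac{M^2(m^2-2\varphi^2)^2}{4(m^2-\varphi^2)}+\frac{A\varphi^2}{4\pi}\sqrt{1-\frac{m^2}{\varphi^2}}+M^2(c_2m^2-c_1\varphi^2)\right].\tag{18}$$

Its only singularities in the disc are the poles at $\pm\omega_0$ and the cut between them. Cauchy's formula gives

$$D_2=\int\frac{2\omega\,d\mu(\omega)}{\omega^2+\nu^2}+H(\nu^2,m^2),\tag{19}$$

where $\mu$ is the following positive measure on $[0,\omega_0]$:

$$d\mu=\left[\frac{m^3M^2}{8g_0^2\varphi_0'}\,\delta(\omega-\omega_0)+\frac{A}{4\pi^2}\frac{\varphi\sqrt{m^2-\varphi^2}}{g^2}\right]d\omega.\tag{20}$$

The delta function carries its full weight. The function $H$ is the integral around $|\omega|=\Lambda$. It is holomorphic for $|\nu|<\Lambda$ and $|m|<m_*$, and it contains $c_1$ and $c_2$.

For $f=g=1$, $H$ is a polynomial, and its integral vanishes in zeta or dimensional regularization. In RG it depends on physics at the cutoff and contributes a power series in $m^2$. Frequencies $\nu>\Lambda$ are likewise analytic in $m^2$ near zero, because their radial operator has a gap. In contrast, the contribution of $\mu$ is odd in $m$, as the substitution $\varphi=ms$ shows. No counterterm analytic in $m^2$ can change it. This contribution is the Casimir energy of order $M^2$:

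$$E_2=\frac12\int d\mu=\frac{m^3M^2}{16g_0^2\varphi_0'}+\frac{A}{8\pi^2}\int_0^{\omega_0}\frac{\varphi\sqrt{m^2-\varphi^2}}{g^2}\,d\omega.\tag{21}$$

In general relativity it reduces to

$$\boxed{E_2=\frac{m^3M^2}{16}+\frac{m^3A}{24\pi^2}.}\tag{22}$$

The bound levels are $\omega_n\simeq\omega_0-m^3M^2/(2g_0^2\varphi_0'n^2)$, corresponding to $\eta=-n$ in Eq. (7). Their zeta-regularized sum $\frac12\sum n^2\omega_n$ is exactly twice the first term of Eq. (21). Thus the continuum cancels half of the result of Refs. [3, 4], and the horizon adds the second term.

*Checks.* Eq. (5) performs the radial integration before the sum over $l$. The covariant prescription $\partial E/\partial m^2=\frac12\int\langle\phi^2\rangle\, r^2dr\,d\Omega$ takes the finite part of the sum first [13]. Power counting shows why the order is immaterial here. At order $M^j$, the WKB terms of the radial integrand are even in $\lambda$ and homogeneous of degree $-j-2k$ in $(r,\lambda)$. The region $r>L$ therefore contributes powers $M^jL^{3-j-2k}$. For $j=2$ none of these is independent of $L$, so exchanging the limits leaves no finite term.

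Each coefficient in Eq. (22) can also be confirmed independently. For the first we use the covariant heat kernel at second order in the curvature [14], which involves no partial waves. A static point mass has $R_{\mu\nu}R^{\mu\nu}=R^2$, with $R$ of constant Fourier amplitude $8\pi M$. The two form factors add up to

$$\Phi(y)=\frac h{32}+\frac h{8y}+\frac1{48y}+\frac{7(h-1)}{8y^2},\qquad h(y)=\int_0^1e^{-y\alpha(1-\alpha)}d\alpha .$$

We drop power divergences and use $\int_0^\infty y^{t-1}h\,dy=\Gamma(t)\Gamma(1-t)^2/\Gamma(2-2t)$. The heat trace per unit time is then

$$K(s)=\frac{M^2}{\pi^2s^{3/2}}\int_0^\infty y^{1/2}\Phi\,dy=-\frac{3M^2}{32\sqrt\pi\,s^{3/2}} .$$

Hence $-\frac12\int e^{-m^2s}K\,ds/s=m^3M^2/16$, as in Eq. (22).

For the second coefficient we use real frequencies. A delta-normalized $s$ wave with $0<\omega<m$ has amplitude $\sqrt{2/\pi}/r_+$ at the horizon. Matching $\Delta\,dR/dr$ across the near zone gives $|R|\simeq\sqrt{2/\pi}\,\omega r_+e^{-\kappa r}/r$ outside, with $\kappa=\sqrt{m^2-\omega^2}$. These modes contribute

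$$\frac{\partial E}{\partial m^2}=\int_0^m\frac{d\omega}{4\omega}\,\frac{\omega^2r_+^2}{\pi\kappa}=\frac{mr_+^2}{4\pi},$$

which is the derivative of $m^3A/24\pi^2$ with respect to $m^2$.

*The tension.* Following Ref. [4], we take the rainbow horizon area to be $S_h=A/g_0^2$. At fixed $Q/M$,

$$\tau=\frac{\partial E_2}{\partial S_h}=\frac{m^3M^2}{64\pi r_+^2\varphi_0'}+\frac{g_0^2}{8\pi^2}\int_0^{\omega_0}\frac{\varphi\sqrt{m^2-\varphi^2}}{g^2}\,d\omega.\tag{23}$$

For the undeformed Schwarzschild metric this is

$$\tau=\frac{m^3}{256\pi}+\frac{m^3}{24\pi^2},\tag{24}$$

which is $\frac12+\frac{16}{3\pi}\approx2.20$ times the value from the levels alone. For $Q=0$, $f=1$ and $g^2=1-\xi\omega^2$, set $\chi=\sqrt\xi\,m<1$. The substitution $\kappa^2=m^2-\omega^2$ makes the integral elementary:

$$\tau=\frac{m^3}{256\pi}+\frac{m^3}{8\pi^2}\,\frac{(1-\chi^2)\big(\chi-\sqrt{1-\chi^2}\,\arcsin\chi\big)}{\chi^3}.\tag{25}$$

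The tension is therefore corrected by RG, with leading correction $-\xi m^5/40\pi^2$. Since $g_0^2/g^2$ decreases with $\xi$ for $\omega<m$, it falls monotonically from the value (24) to $m^3/256\pi$ as $\chi\to1$.

The cancellation found in Ref. [4] occurs because all bound levels approach the single frequency $\omega_0$, so that $g_0^2$ factors out. The horizon modes fill the interval $0<\omega<\omega_0$ and sample $g$ throughout it.

## III. Complete Global Casimir Effect at Finite Temperature

As in Refs. [3, 4], the temperature $T=1/\beta$ is held fixed while $M\to0$. The free energy follows from Eq. (5) on replacing the integral by a Matsubara sum,

$$F=\frac T2\sum_{j\in\mathbb Z}D(|\nu_j|),\qquad \nu_j=2\pi jT .$$

We insert Eq. (19). For $f=g=1$ the zeta-regularized sum of the polynomial $H$ vanishes at every temperature. In RG, $H$ has no spectral weight below $\Lambda$. With a smooth cutoff, Poisson summation shows that its temperature dependence is smaller than any power of $T/\Lambda$.

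The rest converges absolutely, since $T\sum_j2\omega/(\omega^2+\nu_j^2)=\coth(\beta\omega/2)$. The free energy of order $M^2$, including its zero-point part, is thus

$$F_2=\frac{m^3M^2}{16g_0^2\varphi_0'}\coth\frac{\beta\omega_0}2+\frac A{8\pi^2}\int_0^{\omega_0}\frac{\varphi\sqrt{m^2-\varphi^2}}{g^2}\coth\frac{\beta\omega}2\,d\omega.\tag{26}$$

The internal energy $U_2=\partial_\beta(\beta F_2)$ and the tension are

$$U_2=\frac12\int k\Big(\frac{\beta\omega}2\Big)d\mu,\qquad \tau(T)=\frac{U_2}{S_h},\qquad k(y)=\coth y-\frac y{\sinh^2y}.\tag{27}$$

The entropy and heat capacity are

$$S_2=-\frac{\beta^2}4\int\frac{\omega\,d\mu}{\sinh^2(\beta\omega/2)},\qquad C_2=-\frac{\beta^2}{4}\int\omega\,k'\Big(\frac{\beta\omega}2\Big)d\mu.\tag{28}$$

We have $k(0)=0$ and $k'(y)=2(y\coth y-1)/\sinh^2y>0$, and $\mu$ is positive. Hence, for every admissible $f$, $g$ and $Q$, the tension is positive and strictly decreasing in $T$, while $S_2$ and $C_2$ are negative.

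At low temperature only small frequencies matter, where $d\mu\simeq Am\omega\,d\omega/4\pi^2$. This gives $F_2-E_2\simeq AmT^2/24$, and so

$$\tau(T)=\tau(0)-\frac{g_0^2\,mT^2}{24}+O(T^4).\tag{29}$$

The levels alone give an exponentially small correction. The power law appears because the horizon removes the gap in the spectrum.

At high temperature $k(y)\simeq2y/3$. For the undeformed Schwarzschild metric,

$$\tau(T)\simeq\frac{m^4}{256\pi T},\qquad S_2\to-\frac98m^2M^2.\tag{30}$$

The tension vanishes in this limit, in qualitative agreement with Ref. [3]. Ref. [4] reported that it doubles. That conclusion comes from its Eq. (26), where $\sum_{k\ge1}e^{-k\beta m}$ is evaluated as $(1-e^{-\beta m})^{-1}$ instead of $(e^{\beta m}-1)^{-1}$.

We can now decide the question of universality. Suppose that, for all small $m$, $\tau(T)$ equals its undeformed value on some interval of temperatures, up to a factor independent of $T$. Allowing this factor makes the argument independent of the convention for $S_h$.

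By analyticity the equality holds for all $T$. Since $k=(y\coth y)'$, the Taylor coefficient of every odd power in $k$ is a nonzero multiple of a Bernoulli number $B_{2n}$. The expansion of $\tau$ in $\beta$ therefore fixes all odd moments of $\mu$ up to a common factor. By the Weierstrass theorem it fixes $\mu$ up to that factor.

The position of the delta function in Eq. (20) then gives $\omega_0=m$ for all small $m$, so $f=1$. The continuous part then forces $g$ to be constant, so $g=1$. Thus *every nontrivial pair of even analytic rainbow functions changes the remnant tension.*

## IV. Closing remarks

We have computed the order $M^2$ Casimir free energy of a massive scalar around a small black hole from its complete spectrum. The result, Eq. (26), has two parts. The first comes from the Newtonian tail of the metric and is half of the sum over bound levels. The second comes from the horizon and is proportional to its area. In general relativity its coefficient at zero temperature is $m^3/24\pi^2$ for every nonextremal charge. Neither part involves the interior of the black hole.

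The independence from RG proposed in Ref. [4] holds for the first part when $f=1$, for any $g$. It fails for the complete tension.

The result has the following limits. The background is fixed, and $M\to0$ is taken at fixed temperature and frequency cutoff, so the state is not the Hartle–Hawking one. The complete energy also contains terms of lower order in $M$. The remnant tension is therefore the constant term of an expansion, and we do not claim that it describes the endpoint of evaporation. In RG it is defined up to cutoff terms analytic in $m^2$. Extremal horizons, rainbow functions with odd powers of $\omega$, and trans-Planckian masses are not covered.

The horizon term depends only on low-frequency $s$-wave absorption, which is itself universal [8]. This suggests that its coefficient is the same for rotating black holes, a question we leave open.
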